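\documentclass[a4paper,amsfonts,amssymb,amsmath,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{An optimal and stable multichannel HAVOK model for the reconstruction of nonlinear dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunton et al.\ (2017) described chaotic signals as forced linear systems in delay coordinates (HAVOK), and Colchero et al.\ (2025) carried this description over to $Q$ simultaneous channels (\emph{m}HAVOK). Neither algorithm guarantees that the simulated model follows the data. The truncated singular value decomposition sets a floor: no model with $r$ states reproduces the block Hankel matrix with a spectral-norm error below its singular value $\sigma_{r+1}$. In this work, that floor is shown to be sharp. For every finite record, every order $r$ and every $\eps>0$, a stable linear model with $r$ states and $\min(Q,r)$ forcing signals is constructed whose simulation error is at most $(1+\eps)\sigma_{r+1}$. With fewer forcing signals, no finite factor can be guaranteed. All but $Q$ coordinates of the model evolve linearly with zero residual, so no classification threshold is needed, and the smallest order meeting a given tolerance is read off the singular values. The guarantee extends asymptotically to unseen data. For ergodic systems it yields an exact forced equation for the Koopman operator, whatever the type of its spectrum.
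\end{abstract}

\maketitle

\section*{Glossary}

\begin{center}
\begin{tabular}{rl}
$Q$, $M$, $N$ & number of channels, of delays and of samples\\
$K$ & $N-M+1$, number of delay vectors\\
$\bh_n$, $\Psi_n$ & block of observables, multichannel delay vector\\
$\bH$, $\hat\bH$ & block Hankel matrix and its simulated counterpart\\
$\sigma_i$ & $i$-th largest singular value of $\bH$ (zero beyond the rank)\\
$r$, $\xi_n$ & order and state of the model\\
$A$, $B$, $C$ & system, input and output matrices\\
$\eps$, $\theta$ & accuracy parameter, contraction factor $(1+\eps)^{-1/(2M)}$\\
$S$, $E$ & shift of the delay window, insertion of the newest block\\
$Z_0$ & shift of the columns of a data matrix\\
$\|\cdot\|$, $\|\cdot\|_F$ & Euclidean or spectral norm, Frobenius norm\\
$\preceq$, $\prec$ & semidefinite and definite order of symmetric matrices\\
$n_-(\cdot)$ & number of negative eigenvalues\\
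$\mathcal K$ & Koopman operator over one time step\\
$\lambda_i$ & limit of $\sigma_i^2/K$ for a long record
\end{tabular}
\end{center}

\section{Introduction}\label{sec:intro}

Koopman's operator \cite{Koopman} turns a nonlinear evolution of states into a linear evolution of observables. For chaotic systems it typically has a continuous spectral part \cite{Mezic}, which a finite autonomous linear model cannot reproduce. The Hankel alternative view of Koopman (HAVOK) of Brunton et al.\ \cite{Brunton} deals with this by adding an input. The Hankel matrix of a time series is truncated by a singular value decomposition (SVD), a linear model is regressed on the leading coordinates, and the last retained coordinate acts as a forcing signal.

Colchero et al.\ \cite{Colchero} extended the method to several channels. Their algorithm, \emph{m}HAVOK, separates core from forcing coordinates by a threshold on the regression score, and selects the cutoff rank by simulating a list of candidates. It produced accurate reconstructions of the Lorenz and Sprott systems, but the evidence is numerical and three questions remain. First, the error is not controlled: for the Sprott system, raising the rank from 19 to 20 multiplied the Chamfer distance by almost 40. Second, it is not known how many forcing signals are really needed; seven were used for the single Lorenz channel $z$. Third, a rigorous link with Koopman theory was left for future work.

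Other studies answer parts of these questions. Arbabi and Mezi\'c \cite{Arbabi} proved convergence of Hankel methods when the observables lie in a finite-dimensional invariant subspace. Kamb et al.\ \cite{Kamb} represented the Koopman generator in delay coordinates, and Hirsh et al.\ \cite{Hirsh} explained why the HAVOK matrix is nearly antisymmetric and tridiagonal. Conradie et al.\ \cite{Conradie} gave a posteriori error bounds for a chosen dictionary, together with an alternative to SVD truncation based on principal angles. Dylewsky et al.\ \cite{Dylewsky} reproduced the truncated SVD exactly by using the whole regression residual as forcing, which takes one signal for each of the $r$ coordinates. In machine learning, Legendre memory units and HiPPO \cite{LMU,HiPPO} store a window in a linear system driven by the newest sample, using a fixed polynomial basis. Realizing prescribed window coordinates exactly in this way can take more states than coordinates \cite{Zhou}.

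Exact optimality is known in a different setting. The theorem of Adamyan, Arov and Krein (AAK) \cite{AAK,Glover} shows that an infinite Hankel matrix has a Hankel approximation of rank at most $r$ with error $\sigma_{r+1}$. It concerns the impulse response of a linear system. For finite matrices, Hankel approximations attain the unstructured error only under special conditions, already at rank one \cite{Knirsch}.

In this work, an equality of AAK type is proved for forced models of arbitrary finite records:
\begin{equation}\label{eq:headline}
\inf\big\{\|\bH-\hat\bH\|:\ \hat\bH\text{ is simulated by a stable model with $r$ states and $\min(Q,r)$ inputs}\big\}=\sigma_{r+1}.
\end{equation}
The right-hand side is a lower bound for every model with $r$ states and a linear output, including HAVOK, \emph{m}HAVOK and the variants above. Thus the accuracy obtained in Ref.~\cite{Dylewsky} with $r$ forcing signals is reached with $\min(Q,r)$ of them and with guaranteed stability. This number of signals is shown to be minimal. The improvement comes from giving up the SVD coordinates: best approximations in the spectral norm are far from unique \cite{Veen}, and that freedom suffices to impose an exact linear recursion.

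The tools are classical. Invariant subspaces in an indefinite metric were applied to AAK theory by Ball and Helton \cite{BallHelton} and by Treil and Volberg \cite{TreilVolberg}. The extraction of a stable part follows Glover \cite{Glover}, and partially defined shifts appear in relaxed commutant lifting \cite{FFK}. Driving the model with the newest sample is the idea of Refs.~\cite{LMU,HiPPO}. What appears to be new is the reduction theorem for an arbitrary prescribed input (Proposition~\ref{prop:reduction}), the equality \eqref{eq:headline}, and their consequences. All results are analytical, and no simulations are reported.

Section~\ref{sec:methods} develops the construction. Section~\ref{sec:finite} proves Eq.~\eqref{eq:headline} and treats component classification, rank selection, the number of inputs and the computational cost. Section~\ref{sec:long} covers unseen data and the Koopman operator, and Section~\ref{sec:conclusions} discusses the scope of the results.

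\section{Methods and model construction}\label{sec:methods}

\subsection{Multichannel embedding and forced linear models}\label{sec:embedding}

Let $\bh_0,\dots,\bh_{N-1}\in\R^Q$ be the measurements, let $1\le M<N$, and put $K=N-M+1$. The delay vectors and the block Hankel matrix are
\begin{equation}
\Psi_n=\begin{bmatrix}\bh_n\\ \vdots\\ \bh_{n+M-1}\end{bmatrix},\qquad
\bH=[\Psi_0\ \cdots\ \Psi_{K-1}]\in\R^{QM\times K}.
\end{equation}
Let $S$ move the blocks of a delay vector up by one position, discarding the first and leaving zero in the last. Let $E$ insert a vector of $\R^Q$ into the last position. Then
\begin{equation}\label{eq:window}
\Psi_{n+1}=S\Psi_n+E\bh_{n+M},\qquad SS^T+EE^T=I .
\end{equation}

A \emph{forced linear model} of order $r$ with $m$ inputs consists of constant matrices, an initial state $\xi_0\in\R^r$ and a sequence $u_n\in\R^m$, all of which may depend on the data, with
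\begin{equation}\label{eq:class}
\xi_{n+1}=A\xi_n+Bu_n+B_+u_{n+1},\qquad \hat\bH=C\,[\xi_0\ \cdots\ \xi_{K-1}].
\end{equation}
It is \emph{stable} if all eigenvalues of $A$ lie in the open unit disc. The term $B_+$ covers continuous-time models integrated with linearly interpolated inputs. An \emph{m}HAVOK model with $r_c$ core and $r_f$ forcing coordinates therefore has order $r_c$ and $r_f$ inputs. As in Ref.~\cite{Colchero}, the reconstructed measurements $\hat\bh_n$ form the first block row of $\hat\bH$. Since $\operatorname{rank}\hat\bH\le r$, the Eckart--Young--Mirsky theorem \cite{Mirsky} gives
\begin{equation}\label{eq:floor}
\|\bH-\hat\bH\|\ge\sigma_{r+1},\qquad \|\bH-\hat\bH\|_F^2\ge\sum_{i>r}\sigma_i^2 .
\end{equation}

Recursions will be written as matrix equations. Let $e_0,\dots,e_{K-1}$ be the standard basis of $\R^K$, and define $Z_0e_0=0$ and $Z_0e_n=e_{n-1}$. The equation $X=AXZ_0+BU$ then says that the columns of $X$ form a trajectory of the system $(A,B)$ under the input $U$, started from rest.

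\subsection{Extension of the shift}\label{sec:extension}

The first step builds a matrix $T$ that inverts the shift up to the input and contracts an indefinite quadratic form. Only the case $J_1=J$ is needed before Section~\ref{sec:cost}. Empty matrix blocks are allowed throughout.

\begin{lemma}\label{lem:extension}
Let $Z\in\R^{K\times K}$ and $U\in\R^{m\times K}$. Let $J,J_1$ be invertible symmetric $K\times K$ matrices with $n_-(J_1)=n_-(J)$. Suppose that $\Omega=Z^TJZ+U^TU$ is invertible and $\Omega\succ J_1$. Then there are real matrices $T$ and $\beta$ such that
\begin{equation}\label{eq:T}
TZ+\beta U=I,\qquad TJ^{-1}T^T+\beta\beta^T\prec J_1^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta=J_1^{-1}-\Omega^{-1}$. Taking the two Schur complements shows that $\left[\begin{smallmatrix}\Omega&I\\ I&J_1^{-1}\end{smallmatrix}\right]$ is congruent both to $\diag(\Omega,\Delta)$ and to $\diag(\Omega-J_1,J_1^{-1})$. By Sylvester's law of inertia, $\Delta$ is invertible and has exactly
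\[
j=n_-(J)-n_-(\Omega)
\]
negative eigenvalues $\nu_1,\dots,\nu_j$. Let the columns of $P_1\in\R^{K\times j}$ be corresponding orthonormal eigenvectors, multiplied by $\sqrt{2|\nu_i|}$. Then $\Delta+P_1P_1^T\succ0$.

Next, put $Y=\left[\begin{smallmatrix}Z\\ U\end{smallmatrix}\right]$ and $\hat J=\diag(J,I_m)$, so that $\Omega=Y^T\hat JY$. Because $\Omega$ is invertible,
\[
\R^{K+m}=\operatorname{ran}(\hat JY)\oplus\ker Y^T .
\]
The two summands are orthogonal for the form $\hat J^{-1}$, and on the first one this form has the matrix $\Omega$. On the second it therefore has $n_-(\hat J)-n_-(\Omega)=j$ negative directions. Choose $P_2\in\R^{(K+m)\times j}$ with $Y^TP_2=0$ and $P_2^T\hat J^{-1}P_2=-I$, and define
\begin{equation}\label{eq:Tformula}
[\,T\ \ \beta\,]=\Omega^{-1}Y^T\hat J+P_1P_2^T .
\end{equation}
Multiplication by $Y$ gives the first relation in Eq.~\eqref{eq:T}. The second follows from
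\[
[\,T\ \ \beta\,]\,\hat J^{-1}\,[\,T\ \ \beta\,]^T=\Omega^{-1}-P_1P_1^T=J_1^{-1}-(\Delta+P_1P_1^T).\qedhere
\]
\end{proof}

\subsection{Separation of the stable coordinates}\label{sec:splitting}

The coordinates of the model are a basis of the stable left invariant subspace of $T$. Its dimension is given by the inertia theorem for the Stein inequality \cite{Wimmer}, whose short proof is included in the argument.

\begin{lemma}\label{lem:splitting}
Let $J$ be invertible and symmetric with $p$ positive eigenvalues, and let Eq.~\eqref{eq:T} hold with $J_1=J$. Then $T$ has exactly $p$ eigenvalues in the open unit disc, and there are real matrices $X\in\R^{p\times K}$, $A$, $B$ with
\begin{equation}\label{eq:X}
X=AXZ+BU,\qquad AA^T+BB^T\preceq I,\qquad J\preceq X^TX .
\end{equation}
\end{lemma}

\begin{proof}
If $v^*T=\zeta v^*$ with $v\ne0$, Eq.~\eqref{eq:T} gives $(1-|\zeta|^2)\,v^*J^{-1}v>0$. Hence $T$ has no eigenvalue of modulus one. There is thus a real invertible matrix $\Xi=\left[\begin{smallmatrix}X\\ X_o\end{smallmatrix}\right]$ with
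\[
XT=AX,\qquad X_oT=A_oX_o,
\]
where the eigenvalues of $A$ lie inside the unit circle and those of $A_o$ lie outside. Put $B=X\beta$. Multiplying $TZ+\beta U=I$ by $X$ gives $X=AXZ+BU$.

Partition $\Pi=\Xi J^{-1}\Xi^T$ accordingly. The inequality in Eq.~\eqref{eq:T} yields
\[
D_1:=\Pi_{11}-A\Pi_{11}A^T\succ BB^T,\qquad D_2:=\Pi_{22}-A_o\Pi_{22}A_o^T\succ0 .
\]
By telescoping,
\[
\Pi_{11}=\sum_{k\ge0}A^kD_1(A^k)^T\succ0,\qquad \Pi_{22}=-\sum_{k\ge1}A_o^{-k}D_2(A_o^{-k})^T\prec0 .
\]
The Schur complement $\Pi_s=\Pi_{22}-\Pi_{21}\Pi_{11}^{-1}\Pi_{12}$ is then negative definite. Since $\Pi$ is congruent to $J^{-1}$, the block $\Pi_{11}$ has size $p$.

Replace $X$ by $\Pi_{11}^{-1/2}X$, and redefine $A$, $B$ and $\Pi$ accordingly. Now $\Pi_{11}=I$, so $D_1\succ BB^T$ gives the second claim. The block inversion formula gives the third:
\[
J=\Xi^T\Pi^{-1}\Xi=X^TX+(X_o-\Pi_{21}X)^T\,\Pi_s^{-1}\,(X_o-\Pi_{21}X)\preceq X^TX.\qedhere
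\]
\end{proof}

\subsection{Reconstructed trajectory}\label{sec:readout}

The output matrix is obtained by a ridge regression. The resulting statement does not use the Hankel structure: it applies to any trajectory of any contractive linear system.

\begin{proposition}\label{prop:reduction}
Let $Z\in\R^{K\times K}$ be nilpotent with $\|Z\|\le1$, and suppose that real matrices $W,U,F,G$ satisfy
\begin{equation}\label{eq:full}
W=FWZ+GU,\qquad FF^T+GG^T\preceq I .
\end{equation}
For every $r\ge1$ there are real matrices $X\in\R^{r\times K}$, $A$, $B$, $C$ such that
\begin{equation}
X=AXZ+BU,\qquad AA^T+BB^T\preceq I,\qquad \|C\|\le1,\qquad \|W-CX\|=\sigma_{r+1}(W).
\end{equation}
Moreover, $W-CX=W\Theta$ for a matrix $\Theta$ with $\|\Theta\|\le1$.
\end{proposition}

\begin{proof}
Take $\gamma>\sigma_{r+1}(W)$ different from all singular values of $W$. The matrix
\begin{equation}\label{eq:J}
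J=W^TW-\gamma^2I
\end{equation}
is invertible and has at most $r$ positive eigenvalues. For $\delta>0$, put $U_\delta=\left[\begin{smallmatrix}U\\ \delta I\end{smallmatrix}\right]$ and $\Omega=Z^TJZ+U_\delta^TU_\delta$. Since $\|[F\ G]\|\le1$, Eq.~\eqref{eq:full} implies $W^TW\preceq Z^TW^TWZ+U^TU$. Therefore
\begin{equation}\label{eq:slack}
\Omega-J\succeq\gamma^2(I-Z^TZ)+\delta^2I\succ0 .
\end{equation}
The matrix $\Omega$ is invertible for all but finitely many $\delta$. Lemmas~\ref{lem:extension} and \ref{lem:splitting}, followed by padding with zeros, provide $X\in\R^{r\times K}$ with
\[
X=AXZ+BU+\delta B',\qquad \|[A\ B\ B']\|\le1,\qquad W^TW\preceq\Lambda:=X^TX+\gamma^2I .
\]
The matrices $W\Lambda^{-1/2}$, $X\Lambda^{-1/2}$ and $\gamma\Lambda^{-1/2}$ all have norm at most one. Define
\begin{equation}\label{eq:C}
C=W\Lambda^{-1}X^T=WX^T(XX^T+\gamma^2I)^{-1},\qquad \Theta=\gamma^2\Lambda^{-1}.
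\end{equation}
Then $\|C\|\le1$ and $\|\Theta\|\le1$. Furthermore, $W-CX=W\Theta=\gamma\,(W\Lambda^{-1/2})(\gamma\Lambda^{-1/2})$ has norm at most $\gamma$.

Finally, let $\gamma\to\sigma_{r+1}(W)$ and $\delta\to0$ through admissible values. The bounded matrices $A,B,B',C,\Theta$ converge along a subsequence, and so does $X=\sum_{k<K}A^k(BU+\delta B')Z^k$. The limit satisfies all the claims with $\|W-CX\|\le\sigma_{r+1}(W)$. Equality holds because $\operatorname{rank}CX\le r$.
\end{proof}

\section{Results - Finite records}\label{sec:finite}

\subsection{Optimal reconstruction}\label{sec:optimal}

\begin{theorem}\label{thm:main}
Let the record be arbitrary, let $r\ge1$ and $\eps>0$, and put $\theta=(1+\eps)^{-1/(2M)}$. There is a real model of order $r$,
\begin{equation}\label{eq:model}
\xi_{n+1}=A\xi_n+B\bh_{n+M},\qquad \hat\bH=C\,[\xi_0\ \cdots\ \xi_{K-1}],
\end{equation}
such that
\begin{equation}\label{eq:bounds}
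\theta^{-2}AA^T+BB^T\preceq I,\qquad \|C\|\le1+\eps,\qquad \|\xi_0\|\le\frac{\|\Psi_0\|}{\sqrt{1-\theta^2}},
\end{equation}
and
\begin{equation}\label{eq:error}
\|\bH-\hat\bH\|\le(1+\eps)\,\sigma_{r+1},\qquad \sigma_i(\bH-\hat\bH)\le\sigma_i\quad\text{for all }i .
\end{equation}
\end{theorem}

\begin{proof}
Give the older samples of each window slightly less weight by setting
\[
D=\diag(\theta^{2(M-1)}I_Q,\dots,\theta^2I_Q,I_Q),\qquad W=D\bH=[w_0\ \cdots\ w_{K-1}].
\]
Since $DS=\theta^2SD$ and $DE=E$, Eq.~\eqref{eq:window} becomes $w_{n+1}=\theta^2Sw_n+E\bh_{n+M}$. Together with the initial condition, this is the equation $W=FWZ+GU$ for
\begin{equation}\label{eq:data}
Z=\theta Z_0,\quad F=\theta S,\quad G=\big[\,\theta E\ \ \sqrt{1-\theta^2}\,I\,\big],\quad
U=\begin{bmatrix}\theta^{-1}\,[\,0\ \ \bh_M\ \cdots\ \bh_{N-1}\,]\\[2pt] (1-\theta^2)^{-1/2}\,[\,w_0\ \ 0\ \cdots\ 0\,]\end{bmatrix}.
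\end{equation}
By Eq.~\eqref{eq:window}, $FF^T+GG^T=I$. Proposition~\ref{prop:reduction} provides $\tilde X$, $\tilde A$, $\tilde C$ and an input matrix $[B\ B_0]$, partitioned like $U$. Define
\[
[\xi_0\ \cdots\ \xi_{K-1}]=\theta\tilde X,\qquad A=\theta\tilde A,\qquad C=\theta^{-1}D^{-1}\tilde C .
\]
Read column by column, the equation for $\tilde X$ gives the recursion \eqref{eq:model} and $\xi_0=\theta(1-\theta^2)^{-1/2}B_0w_0$. The bounds \eqref{eq:bounds} follow from $\|[\tilde A\ B\ B_0]\|\le1$, $\|\tilde C\|\le1$, $\|D\|=1$ and $\|D^{-1}\|=\theta^{2}(1+\eps)$. Finally,
\[
\bH-\hat\bH=D^{-1}(W-\tilde C\tilde X)=\bH\Theta .
\]
The middle expression has norm at most $\|D^{-1}\|\,\sigma_{r+1}(W)\le(1+\eps)\sigma_{r+1}$. The last one has singular values at most $\sigma_i$, because $\|\Theta\|\le1$.
\end{proof}

The model is stable, since $\|A\|\le\theta<1$. As $\operatorname{rank}B\le\min(Q,r)$, it depends on at most that many linear combinations of the channels. Together with Eq.~\eqref{eq:floor}, this proves Eq.~\eqref{eq:headline}. Note that the factor $1+\eps$ costs no additional states. It only sets the stability margin.

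The simulation uses no information that \emph{m}HAVOK does not use. There, the forcing at step $n$ is a linear function of the entire window $\Psi_n$. Here only the newest block is supplied, and a sample must be carried by the state for $M-1$ steps before it is returned in the first block row.

Noise is not amplified by more than the same factor. If uncorrelated, zero-mean perturbations of covariance $s^2I$ are added to the input, the covariance of the resulting change in $C\xi_n$ is
\[
s^2\sum_{k<n}CA^kBB^T(A^k)^TC^T\preceq s^2CC^T\preceq(1+\eps)^2s^2I,
\]
where $BB^T\preceq I-AA^T$ was used to telescope the sum.

\subsection{Component classification}\label{sec:classification}

The same reconstruction can be written in the format of \emph{m}HAVOK, with orthonormal core and forcing coordinates.

\begin{corollary}\label{cor:classification}
For the model of Theorem~\ref{thm:main} there is a matrix $\mathbf V=[\mathbf V_c\ \mathbf V_f]$ with at most $r$ orthonormal columns, at most $Q$ of them in $\mathbf V_f$, such that $\hat\bH=\hat C\mathbf V^T$ for some $\hat C$ and
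\begin{equation}\label{eq:closure}
\mathbf v_c(n+1)=\hat A\,\mathbf v_c(n)+\hat B\,\mathbf v_f(n),\qquad 0\le n\le K-2,
\end{equation}
for some $\hat A$, $\hat B$. Here $\mathbf v_c(n)$ and $\mathbf v_f(n)$ are the transposed $n$-th rows of $\mathbf V_c$ and $\mathbf V_f$.
\end{corollary}

\begin{proof}
Let $X=[\xi_0\ \cdots\ \xi_{K-1}]$. The space $\{X^Tc:B^Tc=0\}$ has codimension at most $Q$ in $\operatorname{ran}X^T$. Take an orthonormal basis $\mathbf V_c$ of the former and complete it by $\mathbf V_f$ to one of the latter. If $B^Tc=0$, then $c^T\xi_{n+1}=c^TA\xi_n$. The time series $(c^TA\xi_n)_n$ lies in $\operatorname{ran}X^T$, which proves Eq.~\eqref{eq:closure}. The rows of $\hat\bH$ lie in that space as well.
\end{proof}

Every core coordinate thus has zero residual in the one-step regression, and no threshold is involved. Equation~\eqref{eq:closure} serves for interpretation; the stability guarantee refers to the form \eqref{eq:model}.

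In contrast, an \emph{m}HAVOK model with cutoff rank $r$ reconstructs from its core alone, so its error is at least $\sigma_{r-r_f+1}$. For the Lorenz channel $z$, Ref.~\cite{Colchero} reports $r=18$ and $r_f=7$, which forces an error of at least $\sigma_{12}$. With a single forcing signal, Theorem~\ref{thm:main} gives at most $(1+\eps)\sigma_{12}$ from 11 coordinates and at most $(1+\eps)\sigma_{19}$ from 18.

At a common cutoff rank the gain can be unbounded. Take $Q=1$ and $M,K>r$, with $\bh_{N-r}=1$ and all other samples zero. Then $\sigma_1=\dots=\sigma_r=1$ and $\sigma_{r+1}=0$, so the present model is exact. If \emph{m}HAVOK declares any coordinate to be forcing, its error is at least $\sigma_r=1$. If it declares none, it starts and remains at zero, and its error is again one.

\subsection{Quantitative evaluation and rank selection}\label{sec:rank}

The spectral norm also controls the scores used in Ref.~\cite{Colchero}. Let $s_q^2>0$ be the variance of channel $q$ over the first $K$ samples, and let $R_q^2$ be the coefficient of determination of its reconstruction. Let $d_c$ be the Chamfer distance between the $K$ points $\bh_n$ and the $K$ points $\hat\bh_n$. It is the sum of the two mean nearest-neighbor distances, taken here without subsampling or rescaling.

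\begin{corollary}\label{cor:scores}
The model of Theorem~\ref{thm:main} satisfies
\begin{equation}\label{eq:scores}
1-R_q^2\le\frac{(1+\eps)^2\sigma_{r+1}^2}{Ks_q^2},\qquad d_c\le2(1+\eps)\sqrt{\frac QK}\;\sigma_{r+1},
\end{equation}
and, simultaneously for all $0\le k\le r$,
\begin{equation}\label{eq:frobenius}
\|\bH-\hat\bH\|_F^2\le\Big(1+\frac{(1+\eps)^2k}{r+1-k}\Big)\sum_{i>k}\sigma_i^2 .
\end{equation}
\end{corollary}

\begin{proof}
Each row of $\bH-\hat\bH$ has norm at most $(1+\eps)\sigma_{r+1}$. The denominator of $R_q^2$ is at least $Ks_q^2$, whichever constant is used for centering, and the first bound follows. Pairing $\bh_n$ with $\hat\bh_n$ gives
\[
d_c\le\frac2K\sum_n\|\bh_n-\hat\bh_n\|\le2\Big(\frac1K\sum_n\|\bh_n-\hat\bh_n\|^2\Big)^{1/2},
\]
and the last sum involves $Q$ rows. For Eq.~\eqref{eq:frobenius}, bound the first $k$ singular values of the error by $(1+\eps)\sigma_{r+1}$ and the others by $\sigma_i$. Then use $(r+1-k)\sigma_{r+1}^2\le\sum_{i>k}\sigma_i^2$.
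\end{proof}

By Eq.~\eqref{eq:floor}, the total squared error is therefore within a factor $1+O(k/r)$ of that of every model of order $k\le r/2$, for $\eps\le1$.

Rank selection now requires no simulation. For a tolerance $0<t\le\sigma_1$, Eq.~\eqref{eq:floor} and Theorem~\ref{thm:main} show that the smallest order at which any forced linear model achieves $\|\bH-\hat\bH\|<t$ is exactly
\begin{equation}\label{eq:rank}
r_{\rm opt}(t)=\#\{i:\sigma_i\ge t\}.
\end{equation}
The choice $t^2=\eta K\min_qs_q^2$ certifies $R_q^2>1-\eta$ in every channel, and hence a quality score below $\eta$ on the record. Moreover, the error at order $r$ lies between $\sigma_{r+1}$ and $(1+\eps)\sigma_{r+1}$. Raising the order can never increase it by more than the factor $1+\eps$.

\subsection{Number of forcing signals}\label{sec:inputs}

Particular records may need fewer inputs, for instance when the channels are linearly dependent. No general guarantee is possible with fewer, even for unstable models whose inputs are chosen with full knowledge of the data.

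\begin{theorem}\label{thm:inputs}
For all $Q,M,r\ge1$ and $\kappa>0$ there is a record for which every model \eqref{eq:class} of order at most $r$ with fewer than $\min(Q,r)$ inputs has $\|\bH-\hat\bH\|>\kappa\,\sigma_{r+1}$.
\end{theorem}

\begin{proof}
Put $q=\min(Q,r)$, $b=4r$, $L=b\ell$ and $K=3(q+1)L$, where $\ell\ge M$ is an integer. For $i=1,\dots,q$, let channel $i$ equal one when $3iL\le n<3iL+\ell$ and zero otherwise. The remaining channels vanish.

Replacing every block row of $\bH$ by the first one gives a matrix of rank at most $q$. This changes at most $2M$ entries in each of $qM$ rows, each by one. Hence
\begin{equation}\label{eq:small}
\sigma_{r+1}^2\le\sigma_{q+1}^2\le2qM^2 .
\end{equation}

Let $y_n,\hat y_n\in\R^q$ be the active channels of $\bh_n,\hat\bh_n$. The vector $(\hat y_n,\dots,\hat y_{n+r})$ is a fixed linear function of $(\xi_n,u_n,\dots,u_{n+r})$. The latter has at most $r+(q-1)(r+1)<q(r+1)$ entries. There are therefore $a_0,\dots,a_r\in\R^q$, not all zero, with
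\begin{equation}\label{eq:relation}
\sum_{j=0}^ra_j^T\hat y_{n+j}=0,\qquad 0\le n\le K-1-r .
\end{equation}

Regard segments of $L$ consecutive samples as elements of $\R^L\otimes\R^q$, and let $e_1,\dots,e_q$ here denote the basis of $\R^q$. Let $P^\circ$ be the orthogonal projection onto the span of the $L$ cyclic shifts of $(a_0,\dots,a_r,0,\dots,0)$. Let $P$ be the one onto the span of the $L-r$ shifts that do not wrap around. Then $P^\circ-P$ is an orthogonal projection of rank at most $r$, and by Eq.~\eqref{eq:relation} $P$ annihilates every segment of $\hat y$.

The discrete Fourier transform makes $P^\circ$ block diagonal. Its block at an $L$-th root of unity $z$ is the projection onto the vector $a(z)=\sum_ja_jz^j$. This block has trace one, except at the at most $r$ roots where $a(z)=0$. Consequently,
\[
\sum_{i=1}^q\|P^\circ(s\otimes e_i)\|^2=\|s\|^2-\|P_0s\|^2\qquad(s\in\R^L),
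\]
where $P_0$ is an orthogonal projection of rank at most $r$. Let $s_1,\dots,s_b$ be the indicator vectors of the $b$ consecutive intervals of length $\ell$. Both families $\{s_k\}$ and $\{s_k\otimes e_i\}$ are orthogonal with squared norms $\ell$, so
\[
\sum_{k=1}^b\sum_{i=1}^q\|P(s_k\otimes e_i)\|^2\ge b\ell-r\ell-r\ell=\frac{b\ell}2 .
\]

Now $s_k\otimes e_i$ is the segment of $y$ that starts at time $3iL-(k-1)\ell$. The squared error on that segment is thus at least $\|P(s_k\otimes e_i)\|^2$. No time belongs to more than $b$ of these segments, whence $\sum_n\|y_n-\hat y_n\|^2\ge\ell/2$. These errors occupy $q$ rows of $\bH-\hat\bH$, so $\|\bH-\hat\bH\|^2\ge\ell/(2q)$. In view of Eq.~\eqref{eq:small}, it suffices to take $\ell>4q^2M^2\kappa^2$.
\end{proof}

\subsection{Computation of the model}\label{sec:cost}

Suppose that $\Psi_0\ne0$ and $\sigma_{r+1}>0$. Then the limit in Proposition~\ref{prop:reduction} is unnecessary. For the matrices \eqref{eq:data}, Eq.~\eqref{eq:slack} gives $\Omega-J\succeq(1-\theta^2)\gamma^2I$ already at $\delta=0$. The determinant of $\Omega$ is a polynomial in $\gamma^2$. It is positive at $\gamma^2=-1$, because $\ker Z$ is spanned by $e_0$ and $Ue_0\neq0$. Hence all but finitely many values
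\[
\sigma_{r+1}(W)<\gamma\le\theta^{-2}\sigma_{r+1}(W)
\]
are admissible, and each gives an error of at most $\|D^{-1}\|\gamma\le(1+\eps)\sigma_{r+1}$. The algorithm is as follows:
\begin{enumerate}
\item Form $W$, $Z$ and $U$ as in Eq.~\eqref{eq:data}, choose $\gamma$, and define $J$ by Eq.~\eqref{eq:J}.
\item Compute $T$ and $\beta$ from Eq.~\eqref{eq:Tformula}.
\item Compute a basis $X$ of the stable left invariant subspace of $T$, normalized by $XJ^{-1}X^T=I$.
\item Obtain the model from $XT=AX$, $B=X\beta$ and Eq.~\eqref{eq:C}, and rescale as in the proof of Theorem~\ref{thm:main}.
\end{enumerate}

A spectral gap for step 3 can be enforced in step 2. Let $J_1$ be obtained from $J$ by multiplying its negative eigenvalues by $\theta$. Since $J\succeq-\gamma^2I$, one has $J_1-J\preceq(1-\theta)\gamma^2I\prec\Omega-J$, so Lemma~\ref{lem:extension} applies. As $J_1^{-1}\preceq J^{-1}$, Lemma~\ref{lem:splitting} applies too. In addition, $J_1^{-1}\preceq\theta^{-1}J^{-1}$. Testing Eq.~\eqref{eq:T} on a left eigenvector with eigenvalue $\zeta$ then shows that $1-|\zeta|^2$ and $\theta^{-1}-|\zeta|^2$ are nonzero and of the same sign. Thus $T$ has no eigenvalue with $1\le|\zeta|\le\theta^{-1/2}$.

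No dense $K\times K$ matrix has to be stored. The matrices $J$, $J_1$ and $\Omega$ are multiples of the identity plus terms of rank $O(QM)$, and $\ker Y^T$ is found by substitution. For $K\ge QM$, the first two steps therefore cost $O(KQ^2M^2)$ operations, the order of a thin SVD of $\bH$. Multiplying $TZ+\beta U=I$ by $Z_0^T$ gives
\[
\theta T=Z_0^T-\beta UZ_0^T+\theta Te_{K-1}e_{K-1}^T,\qquad \operatorname{rank}(UZ_0^T)\le Q,
\]
so $\theta T$ is a cyclic permutation plus a term of rank at most $Q+1$. Step 3 can hence be carried out by inverse subspace iteration, with a small shift if $T$ is singular. By the Woodbury formula, each iteration costs $O(Kr(Q+r))$ operations. From a generic start, the asymptotic convergence factor is at most $\theta^{1/2}$, independently of the record length.

\section{Results - Long trajectories}\label{sec:long}

\subsection{Reconstruction of unseen data}\label{sec:unseen}

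Let $(\bh_n)_{n\ge0}$ be a bounded sequence for which the time averages
\begin{equation}\label{eq:correlations}
\Gamma_j=\lim_{K\to\infty}\frac1K\sum_{n<K}\bh_{n+j}\bh_n^T,\qquad \Gamma_{-j}=\Gamma_j^T,
\end{equation}
exist for all $j\ge0$. Ergodicity is not required. The matrices $\bH\bH^T/K$ then converge, and so do their eigenvalues, $\sigma_i^2/K\to\lambda_i$. For a model that is run indefinitely with fixed matrices, define the long-run error
\[
\mathcal E=\limsup_{K\to\infty}\frac1K\|\bH-\hat\bH\|^2 .
\]
By Eq.~\eqref{eq:floor}, every model of order $r$ has $\mathcal E\ge\lambda_{r+1}$.

\begin{theorem}\label{thm:unseen}
Fix $r$ and $\eps$. Let $\mathcal E_K$ be the long-run error of a model obtained from Theorem~\ref{thm:main} using only the first $K$ delay vectors. Then
\begin{equation}
\lambda_{r+1}\le\mathcal E_K\le(1+\eps)^2\lambda_{r+1}+o(1)\qquad(K\to\infty).
\end{equation}
\end{theorem}

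\begin{proof}
Consider any model \eqref{eq:model} that obeys Eq.~\eqref{eq:bounds}, and set $\bh_n=0$ for $n<0$. Solving the recursion gives
\[
d_n:=\Psi_n-C\xi_n=\sum_{j\ge0}G_j\bh_{n+M-1-j}+t_n,\qquad G_j=S^jE-CA^jB,
\]
with the transient $t_n=-CA^n\xi_0+\sum_{j\ge n}CA^jB\bh_{n+M-1-j}$. Since $S^M=0$, Eq.~\eqref{eq:bounds} implies $\|G_j\|\le c\theta^j$ and $\|t_n\|\le c\theta^n$. The constant $c$, like $c'$ below, depends only on $M$, $\eps$ and $\sup_n\|\bh_n\|$. With $\Sigma=\sum_{i,j\ge0}G_i\Gamma_{j-i}G_j^T$, it follows that
\begin{equation}\label{eq:uniform}
\Big\|\frac1K\sum_{n<K}d_nd_n^T-\Sigma\Big\|\le\eta_K:=\frac{c'}K+c^2\sum_{i,j\ge0}\theta^{i+j}\Big\|\frac1K\sum_{n<K}\bh_{n+M-1-i}\bh_{n+M-1-j}^T-\Gamma_{j-i}\Big\| .
\end{equation}
The number $\eta_K$ does not depend on the model, and it tends to zero by Eq.~\eqref{eq:correlations} and dominated convergence. For each fixed model this shows $\mathcal E=\|\Sigma\|$. Applying Eq.~\eqref{eq:uniform} to the trained model at its own training length gives
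\[
\mathcal E_K\le(1+\eps)^2\sigma_{r+1}^2/K+\eta_K,
\]
and $\sigma_{r+1}^2/K\to\lambda_{r+1}$.
\end{proof}

Subtracting two instances of Eq.~\eqref{eq:uniform} shows that the mean of $d_nd_n^T$ over $K\le n<K'$ differs from $\Sigma$ by at most $(K'\eta_{K'}+K\eta_K)/(K'-K)$. The same asymptotic bound therefore holds on the evaluation part of a 70/30 split.

\subsection{Connection with the Koopman operator}\label{sec:koopman}

Let $\Phi$ be an invertible map with an ergodic invariant probability measure $\mu$, and let $\mathcal Kg=g\circ\Phi$. Let $f$ be a bounded measurable observable with values in $\R^Q$. Let $\Psi$ be the column of observables $f,\mathcal Kf,\dots,\mathcal K^{M-1}f$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\int\Psi\Psi^Td\mu$.

\begin{corollary}\label{cor:koopman}
For every $r\ge1$ and $\lambda>\lambda_{r+1}$ there are a bounded observable $g$ with values in $\R^r$ and matrices $A,B,C$, with $\|A\|<1$, such that
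\begin{equation}\label{eq:koopman}
\mathcal Kg=Ag+B\,\mathcal K^Mf,\qquad \int(\Psi-Cg)(\Psi-Cg)^Td\mu\preceq\lambda I .
\end{equation}
For $\mu$-almost every initial state, Theorem~\ref{thm:main} produces such matrices from every sufficiently long record, provided $(1+\eps)^2\lambda_{r+1}<\lambda$. For $\lambda<\lambda_{r+1}$, no $r$ square-integrable observables satisfy the inequality.
\end{corollary}

\begin{proof}
By Birkhoff's theorem, Eq.~\eqref{eq:correlations} holds along almost every orbit, with $\Gamma_j=\int(\mathcal K^jf)f^Td\mu$. The two definitions of $\lambda_i$ then agree. For the trained model, define
\[
g=\sum_{j\ge0}A^jB\,\mathcal K^{M-1-j}f .
\]
The series converges uniformly, and applying $\mathcal K$ gives the identity in Eq.~\eqref{eq:koopman}. Furthermore, $\Psi-Cg=\sum_jG_j\mathcal K^{M-1-j}f$, so the integral equals the matrix $\Sigma$ of the previous proof. Its norm $\mathcal E_K$ is below $\lambda$ for large $K$.

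The last claim is trivial if $r\ge QM$. Otherwise, for any $C$ with $r$ columns, the span of the first $r+1$ eigenvectors contains a unit vector $v$ with $v^TC=0$. For this vector, $\int|v^T(\Psi-Cg)|^2d\mu\ge\lambda_{r+1}$.
\end{proof}

The components of $g$ thus span a space that is exactly invariant under $\mathcal K$ up to $Q$ additional directions. In the worst case over unit combinations of the delay observables, such spaces approximate as well as arbitrary spaces of the same dimension. No assumption on the spectrum of $\mathcal K$ is made.

In particular, the classical Lorenz attractor carries a Sinai--Ruelle--Bowen measure \cite{Tucker} for which the flow is mixing \cite{LMP}. Its time-$\Delta t$ map is therefore ergodic, and Corollary~\ref{cor:koopman} applies to any continuous channels. For the Sprott system, Theorem~\ref{thm:main} applies to every finite record, including the six-channel record of Ref.~\cite{Colchero}. Theorem~\ref{thm:unseen} applies along any bounded trajectories for which the averages \eqref{eq:correlations} exist.

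\section{Conclusions}\label{sec:conclusions}

A multichannel forced linear model has been constructed whose simulation matches the spectral-norm accuracy of the truncated SVD, up to an arbitrarily small relative excess, for every record and at every order. The model is stable and uses $\min(Q,r)$ forcing signals, the fewest for which any such guarantee can hold. The classification threshold of \emph{m}HAVOK is replaced by an exact recursion, and its rank search by Eq.~\eqref{eq:rank}. For ergodic systems, the new model corresponds to an exact identity for the Koopman operator.

Several limitations should be kept in mind. Optimality at equal order has been proved in the spectral norm. For the Frobenius norm, the channel scores and the Chamfer distance, the results are the upper bounds of Corollary~\ref{cor:scores}, and another method may score better on a particular record. The algorithm has been analyzed in exact arithmetic only, and its floating-point behavior has not been tested. Finally, as with HAVOK and \emph{m}HAVOK, the forcing is taken from the measurements. Forecasting would require a separate model for it, which can now be restricted to at most $Q$ signals.

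\end{document}
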